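\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\closed}{\mathrm{c}}
\newcommand{\open}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\title{Convergence of fraction graphs\\ in the asymptotic spectrum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
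\maketitle

\begin{abstract}
The asymptotic spectrum distance of de Boer, Buys and Zuiddam is a distance on graphs under which the Shannon capacity is continuous. Their main theorem says that the fraction graphs $E_{r_n}$ converge to $E_r$ when the rationals $r_n$ converge to $r$ from above. They asked whether the same holds from below, as Polak and Schrijver had shown for integer $r$.

(1) We prove that convergence from below fails at every rational that is not an integer, and in particular at every odd cycle of length at least five. We determine all Cauchy sequences of fraction graphs, and deduce the conjecture that the open circle graphs are the completion of the fraction graphs.

(2) We show that one element of the asymptotic spectrum jumps at all non-integer rationals, although a generic element has no jumps. The Shannon capacity does not jump at the five-cycle.

(3) We settle the other three problems of de Boer, Buys and Zuiddam. Finite graphs are not dense in the space of infinite graphs, that space is not complete, and every non-complete finite graph is a non-trivial limit of finite graphs.
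\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Shannon \cite{Sha} expressed the zero-error capacity of a noisy channel through the graph parameter $\Theta(G)=\lim_n\alpha(G^{\boxtimes n})^{1/n}$, where $\alpha$ is the independence number and $\boxtimes$ the strong product. Lov\'asz \cite{Lov} proved that $\Theta(C_5)=\sqrt5$. For longer odd cycles the value is unknown, although the lower bounds continue to improve \cite{IRCR,BPZ2}.

Following Strassen \cite{Str}, Zuiddam \cite{Zui} showed that $\Theta(G)=\min_{F\in\X}F(G)$ for a compact family $\X$ of graph parameters, the asymptotic spectrum of graphs. De Boer, Buys and Zuiddam \cite{dBBZ} used this family to define the \emph{asymptotic spectrum distance}
\[
d(G,H)=\sup_{F\in\X}|F(G)-F(H)|,
\]
and proposed to study the capacity of a graph through sequences that converge to it. Their sequences consist of \emph{fraction graphs}. For $r=p/q\ge2$ in lowest terms, the fraction graph $E_r$ has vertex set $\ZZ_p$, and distinct vertices are adjacent when their cyclic distance is less than $q$. Thus $E_{5/2}=C_5$ and $E_{7/2}=C_7$. Since then, Buys, Polak and Zuiddam \cite{BPZ1} have shown that $r-\Theta(E_r)\to0$ as $r\to\infty$, and Vrana \cite{Vra2} has realized limits of Cauchy sequences of graphs in an abstract completion of the semiring of graphs. To our knowledge, the question of which sequences of fraction graphs converge has remained open.

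In this paper we answer that question. Our results fall into three groups, which we state precisely below.
\begin{itemize}
\item \textbf{Converging sequences.} A sequence of fraction graphs that approaches a non-integer rational from below is never Cauchy. This is the only obstruction to convergence. (Section~\ref{subsec:intro:conv})
\item \textbf{Jumps.} Some elements of $\X$ are discontinuous on fraction graphs, but generic elements are continuous. (Section~\ref{subsec:intro:jumps})
\item \textbf{Limit points.} We answer the questions of \cite{dBBZ} on density, completeness and isolated points. (Section~\ref{subsec:intro:inf})
\end{itemize}

\subsection{Converging sequences}\label{subsec:intro:conv}

For real $r\ge2$, the \emph{open} and \emph{closed circle graphs} $E^\open_r$ and $E^\closed_r$ have a circle of circumference one as vertex set. Distinct points are adjacent when their distance is less than $1/r$, respectively at most $1/r$. For rational $r$, the graph $E_r^\open$ is at distance zero from $E_r$. The following was known.

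\begin{theorem}[{\cite[Theorems 3.7 and 4.11]{dBBZ}, \cite[Section 9.3]{Pol}}]\label{th:known}
Let $r_n\in\QQ_{\ge2}$ converge to $r$. If $r$ is irrational, or $r$ is an integer, or $r_n\ge r$ for all large $n$, then $E_{r_n}$ converges to $E_r^\open$.
\end{theorem}

The integer case is due to Polak and Schrijver, and the other two to de Boer, Buys and Zuiddam. The remaining case is \cite[Problem 7.1]{dBBZ}. We show that Theorem~\ref{th:known} already lists every Cauchy sequence.

\begin{theorem}\label{th:main}
Let $r_n\in\QQ_{\ge2}$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item The sequence $E_{r_n}$ is Cauchy.
\item The sequence $r_n$ converges to a real number $r$, and if $r\in\QQ\setminus\ZZ$, then $r_n\ge r$ for all large $n$.
\end{enumerate}
Consequently $\{E_r^\open:r\in\RR_{\ge2}\}$ is the completion of the set of fraction graphs.
\end{theorem}

The last statement was conjectured in \cite[Section 4.4]{dBBZ}. It was proved there under the hypothesis that $E_r^\open$ and $E_r^\closed$ are asymptotically equivalent for all rational $r>2$. That hypothesis turns out to be false, and this is the main step towards Theorem~\ref{th:main}. We write $G\le H$ if there is a cohomomorphism from $G$ to $H$ (see Section~\ref{sec:prelim}).

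\begin{theorem}\label{th:gap}
For every $r\in\QQ_{>2}\setminus\ZZ$ there is an $\eta>0$ such that, for all $n,m\ge1$,
\[
E_r^{\boxtimes n}\le (E_r^\closed)^{\boxtimes m}\quad\Longrightarrow\quad m\ge(1+\eta)n.
\]
\end{theorem}

It was shown in \cite[Section 5.3]{dBBZ} that $E_r\not\le E_r^\closed$, which is the case $n=m=1$. Our proof has two parts. First, we perturb an optimal solution for the Lov\'asz theta function to show that a cohomomorphism with $m\approx n$ is almost injective, even after its image is rounded to the grid $\ZZ_p^m$. Second, we show that a subset of $(E_r^\closed)^{\boxtimes m}$ meeting this many grid cells spans more edges than $E_r^{\boxtimes n}$ has. This is impossible, because edges pull back along a cohomomorphism.

\subsection{Jumps in the asymptotic spectrum}\label{subsec:intro:jumps}

For $F\in\X$, the function $r\mapsto F(E_r)$ on $\QQ_{\ge2}$ is nondecreasing, and it is right-continuous by Theorem~\ref{th:known}. Its behaviour from the left depends on $F$.

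\begin{theorem}\label{th:jumps}\hfil
\begin{enumerate}[\upshape(a)]
\item There is an $F\in\X$ such that $r\mapsto F(E_r)$ is discontinuous at every non-integer rational $r>2$.
\item The $F\in\X$ for which $r\mapsto F(E_r)$ is continuous form a dense $G_\delta$ subset of $\X$.
\end{enumerate}
\end{theorem}

This does not decide whether $r\mapsto\Theta(E_r)$ is continuous, and we leave that question open in general. We do settle it at the five-cycle, where the capacities converge although the graphs do not.

\begin{theorem}\label{th:C5}
If $r_n\in\QQ_{\ge2}$ converges to $5/2$, then $\Theta(E_{r_n})$ converges to $\sqrt5$.
\end{theorem}

\subsection{Finite and infinite graphs as limit points}\label{subsec:intro:inf}

The distance extends to the space $\G_\infty$ of graphs with finite clique covering number and at most continuum many vertices. The three parts of the next theorem answer Problems 7.3, 7.2 and 7.4 of \cite{dBBZ}, in that order.

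\begin{theorem}\label{th:space}\hfil
\begin{enumerate}[\upshape(a)]
\item Finite graphs are not dense in $\G_\infty$. Indeed, for $r\in\QQ_{>2}\setminus\ZZ$, the graph $E_r^\closed$ is not a limit of finite graphs.
\item The space $\G_\infty$ is not complete.
\item A non-empty finite graph $G$ is a limit of finite graphs at positive distance from $G$ if and only if $G$ is not a complete graph.
\end{enumerate}
\end{theorem}

\subsection{Paper overview}

Section~\ref{sec:prelim} fixes notation and recalls what we need from \cite{dBBZ}. Sections~\ref{sec:inj} and~\ref{sec:count}, which are independent of each other, contain the two parts of the proof of Theorem~\ref{th:gap}. In Section~\ref{sec:conv} we combine them and prove Theorems~\ref{th:main} to~\ref{th:C5}. Section~\ref{sec:space} proves Theorem~\ref{th:space}, and Section~\ref{sec:disc} lists open problems.

\section{Asymptotic spectrum distance and circle graphs}\label{sec:prelim}

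We first recall the duality theory. We then introduce the coordinates on closed circle graphs that are used throughout the paper.

\subsection{Basic notions and duality}

We write $u\simeq v$ if the vertices $u,v$ are equal or adjacent. In a strong product, $\simeq$ holds exactly when it holds in every coordinate. A \emph{cohomomorphism} $f:G\to H$ is a map on vertices such that $f(u)\simeq f(v)$ implies $u\simeq v$. We write $G\le H$ if one exists, and $G\lesssim H$ if $G^{\boxtimes n}\le H^{\boxtimes(n+o(n))}$. For an integer $k$, the graph $E_k$ is the edgeless graph on $k$ vertices. The clique covering number and its fractional version are denoted by $\overline\chi$ and $\overline\chi_f$.

The \emph{asymptotic spectrum} $\X$ consists of all maps $F$ from finite graphs to $\RR_{\ge0}$ that are additive under disjoint union $\sqcup$, multiplicative under $\boxtimes$, monotone under $\le$, and satisfy $F(E_k)=k$. It contains $\overline\chi_f$ and the Lov\'asz theta function $\vartheta$. It carries the coarsest topology in which all the functions $\widehat G:F\mapsto F(G)$ are continuous. The same definition on $\G_\infty$ gives $\X_\infty$, and the distance on $\G_\infty$ is defined by the supremum over $\X_\infty$. Graphs at distance zero are identified.

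\begin{theorem}[{\cite{Zui}, \cite[Section 4.2 and Appendix A]{dBBZ}}]\label{th:duality}\hfil
\begin{enumerate}[\upshape(a)]
\item For finite graphs, $G\lesssim H$ if and only if $F(G)\le F(H)$ for all $F\in\X$. The same holds for graphs in $\G_\infty$, with $\X_\infty$ in place of $\X$.
\item For $G\in\G_\infty$ we have $\max_{F\in\X_\infty}F(G)=\lim_n\overline\chi(G^{\boxtimes n})^{1/n}$.
\item The space $\X$ is compact Hausdorff, and restriction $\X_\infty\to\X$ is surjective. In particular, the two distances agree on finite graphs.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Sections 3.1 and 4.1]{dBBZ}}]\label{lem:basic}
For rational $r\ge2$ we have $\overline\chi_f(E_r)=r$ and $E_r\le E_r^\open\le E_r$. For rationals $2\le r'<r$ we have $E_{r'}\le E_r^\closed\le E_r$. For $r>2$, every finite induced subgraph $W$ of $E_r^\closed$ satisfies $W\le E_{r'}$ for some rational $2\le r'<r$.
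\end{lemma}

\subsection{Bases and heights}

Let $r=p/q>2$ be in lowest terms. For $a\in\ZZ_p$, let $|a|$ be the cyclic distance from $a$ to $0$. We call $a,b\in\ZZ_p$ \emph{close} if $|a-b|<q$, and we call two words over $\ZZ_p$ close if they are close in every coordinate. So closeness is the relation $\simeq$ in the powers of $E_r$.

We rescale the vertex set of $E_r^\closed$ to $\RR/p\ZZ$, so that $\simeq$ means distance at most $q$. Each vertex is uniquely of the form $a+t$, with \emph{base} $a\in\ZZ_p$ and \emph{height} $t\in[0,1)$.

\begin{lemma}\label{lem:heights}
Let $a+t$ and $b+t'$ be vertices of $E_r^\closed$.
\begin{enumerate}[\upshape(a)]
\item If $a$ and $b$ are close, or if $b=a+q$ and $t'\le t$, then $a+t\simeq b+t'$.
\item If $b=a+k$ with $q\le k\le p/2$, and $t<t'$, then $a+t\not\simeq b+t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the distance is at most $q$. In (b) the two arcs between the points have lengths $k+t'-t>q$ and $p-k-(t'-t)>p-k-1\ge q$.
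\end{proof}

\section{Cohomomorphisms between powers of a fraction graph}\label{sec:inj}

In this section and the next we fix coprime integers $p,q$ with $q\ge2$ and $p>2q$, and put $r=p/q$. All constants may depend on $p$ and $q$. The goal of this section is to show that a cohomomorphism between nearly equal powers of $E_r$ has a large image.

\begin{theorem}\label{th:inj}
For every $\eps>0$ there is an $\eta>0$ such that, for all large $n$ and all $n\le m\le(1+\eta)n$, the image of any cohomomorphism $E_r^{\boxtimes n}\to E_r^{\boxtimes m}$ has at least $p^ne^{-\eps n}$ elements.
\end{theorem}

We start from the vectors that determine $\vartheta(E_r)$. We then show that these vectors can be improved in every coordinate in which a fibre of the cohomomorphism is not constant.

\subsection{The extremal function}

Let $\omega=e^{2\pi i/p}$, and let $\zeta$ be the primitive $p$th root of unity with $\zeta^q=\omega$. For $g:\ZZ_p\to\RR$, put $\hat g(l)=\sum_bg(b)\zeta^{lb}$. The function in the next lemma is the extremal function from the computation of $\vartheta(E_r)$ by Bachoc, P\^echer and Thi\'ery \cite{BPT}; see also \cite{Iva} for the related Tur\'an problem. We give a proof because we need strict positivity.

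\begin{lemma}\label{lem:g}
There is an even function $g:\ZZ_p\to\RR$ with $g(0)=1$ such that
\begin{enumerate}[\upshape(i)]
\item $g(b)>0$ for $|b|<q$, and $g(b)=0$ for $|b|\ge q$;
\item $\hat g(l)\ge0$ for all $l$, and $\hat g(l)=0$ for $0<|l|<q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P(z)=\prod_{|l|<q}(1-\zeta^lz)=\sum_{j=0}^{2q-1}c_jz^j$. Comparing coefficients in
\[
(1-\zeta^{1-q}z)P(\zeta z)=(1-\zeta^qz)P(z)
\]
gives $c_j(\zeta^j-1)=c_{j-1}(\zeta^{j-q}-\zeta^q)$. For $1\le j\le2q-1$, write $\zeta^j=\omega^k$ with $1\le k\le p-1$, so that $j\equiv kq\pmod p$. Then
\[
c_j=\frac{\omega^{k-1}-\omega}{\omega^k-1}\,c_{j-1}=\frac{\sin(\pi(k-2)/p)}{\sin(\pi k/p)}\,c_{j-1}.
\]
The value $k=2$ does not occur, and $k=1$ occurs exactly for $j=q$. As $c_0=1$, the numbers $c_0,\dots,c_{q-1}$ are positive and $c_q,\dots,c_{2q-1}$ are negative. Their sum is $P(1)=0$, so $c_0+\dots+c_j>0$ for $0\le j\le 2q-2$. These partial sums are the coefficients of $P(z)/(1-z)$. Hence the symmetric Laurent polynomial
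\[
T(z)=z^{1-q}\frac{P(z)}{1-z}=\prod_{l=1}^{q-1}\bigl(z+z^{-1}-\zeta^l-\zeta^{-l}\bigr)
\]
has a positive coefficient at $z^b$ for each $-q<b<q$. Let $g(b)$ be this coefficient divided by the constant coefficient, and let $g$ vanish elsewhere. Then (i) holds, and $\hat g(l)$ is a positive multiple of $T(\zeta^l)$.

On the unit circle $T$ is real, and $T(1)>0$. Its zeros are the $\zeta^l$ with $0<|l|<q$, and they are simple. They split into the pairs $\{\zeta^{l-q},\zeta^l\}$, $1\le l<q$, and each pair consists of consecutive $p$th roots of unity because $\zeta^q=\omega$. So an arc from $1$ to any $p$th root of unity that is not a zero contains an even number of zeros. This proves (ii).
\end{proof}

Put $s=\hat g(0)\ge1$. In $\mathbb{C}^{\ZZ_p}$, let $\ee$ be the standard basis vector with index $0$, and define
\[
u_a=\Bigl(\sqrt{\hat g(l)/p}\;\zeta^{al}\Bigr)_{l\in\ZZ_p},\qquad
v_a=\Bigl(\sqrt{g(l)/s}\;\zeta^{al}\Bigr)_{l\in\ZZ_p}\qquad(a\in\ZZ_p).
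\]
Then $\langle u_a,u_b\rangle=g(a-b)$ and $\langle v_a,v_b\rangle=\hat g(a-b)/s$. So these are unit vectors, $u_a\perp u_b$ if $a,b$ are not close, and $v_a\perp v_b$ if $a,b$ are close and distinct. Moreover,
\begin{equation}\label{eq:handle}
\langle u_a,\ee\rangle=\sqrt{s/p},\qquad\langle v_a,\ee\rangle=1/\sqrt s,\qquad\sum_bg(b-a)\,v_b=\sqrt s\;\ee,
\end{equation}
where the last identity holds because $g(l)\hat g(l)=0$ for $l\ne0$.

\subsection{Perturbation and the size of the image}

\begin{lemma}\label{lem:flags}
There are a constant $\kappa>1$ and unit vectors $v_{a,a'}$ in a Hilbert space containing $\mathbb{C}^{\ZZ_p}$, one for each ordered pair of close $a,a'\in\ZZ_p$, such that
\begin{enumerate}[\upshape(i)]
\item $v_{a,a'}\perp v_{b,b'}$ whenever $a\ne b$ and $a,a',b,b'$ are pairwise close;
\item $|\langle v_{a,a},\ee\rangle|^2=1/s$, and $|\langle v_{a,a'},\ee\rangle|^2\ge\kappa/s$ for $a'\ne a$.
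\end{enumerate}
\end{lemma}
\begin{proof}
Let $a'=a\pm k$ with $0<k<q$. Then $b^*=a'\mp q$ is close to $a$ but not to $a'$. The $2q-1$ vectors $v_b$ with $b$ close to $a$ are linearly independent, since on their common support they form a Vandermonde matrix up to scaling. So there is a vector $w_{a,a'}$ that has inner product $1$ with $v_{b^*}$ and is orthogonal to the other $2q-2$. In particular,
\begin{equation}\label{eq:w}
w_{a,a'}\perp v_b\ \text{ if $b$ is close to both $a$ and $a'$},\qquad\langle w_{a,a'},\ee\rangle=\frac{g(b^*-a)}{\sqrt s}>0,
\end{equation}
where the second statement follows from \eqref{eq:handle}.

Let $\Gamma$ be the Gram matrix of these vectors, and choose $C$ so that $CI-\Gamma$ is positive semidefinite. Add to the $w_{a,a'}$ a family of vectors with Gram matrix $CI-\Gamma$ that lies in a new space orthogonal to $\mathbb{C}^{\ZZ_p}$. This preserves \eqref{eq:w}, and makes the $w_{a,a'}$ pairwise orthogonal with squared norm $C$. For $\tau>0$ put
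\[
v_{a,a}=v_a,\qquad v_{a,a'}=\frac{v_a+\tau w_{a,a'}}{\sqrt{1+C\tau^2}}\quad(a'\ne a).
\]
By \eqref{eq:w} these are unit vectors that satisfy (i). For $a'\ne a$, the inner product $\langle v_{a,a'},\ee\rangle$ equals $1/\sqrt s$ at $\tau=0$ and has positive derivative there. So (ii) holds for some small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inj}]
We use the tensor product argument of \cite{Lov}. Let $f:E_r^{\boxtimes n}\to E_r^{\boxtimes m}$ be a cohomomorphism. For each $x\in\ZZ_p^n$, choose a word $x'$ with $f(x')=f(x)$ at the largest possible Hamming distance $h(x)$ from $x$. The words $x$ and $x'$ are close, so we can define the unit vector
\[
\phi_x=\bigotimes_{j=1}^mu_{f(x)_j}\otimes\bigotimes_{i=1}^nv_{x_i,x_i'}.
\]
Let $x\ne y$. If $f(x)$ and $f(y)$ are not close, then one of the first $m$ factors shows that $\phi_x\perp\phi_y$. If they are close, then $x,x',y,y'$ are pairwise close, and any coordinate with $x_i\ne y_i$ shows the same. Bessel's inequality for the unit vector $\ee^{\otimes(m+n)}$ therefore gives $(s/p)^ms^{-n}\sum_x\kappa^{h(x)}\le1$, that is,
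\[
p^{-n}\sum_x\kappa^{h(x)}\le(p/s)^{m-n}\le p^{\eta n}.
\]
So at least half of all $x$ have $h(x)\le h_0:=\log_\kappa(2p^{\eta n})$. The fibre through such an $x$ has at most $\sum_{k\le h_0}\binom nkp^k$ elements. This is at most $\frac12e^{\eps n}$ if $\eta$ is small and $n$ is large, and the theorem follows.
\end{proof}

\section{Counting edges in powers of closed circle graphs}\label{sec:count}

Put $N=2q-1$, so that $\ZZ_p^m$ contains $(pN)^m$ ordered pairs of close words. Let $S\subseteq\ZZ_p^m$, and let $t_1,\dots,t_m:S\to\RR$ be arbitrary functions, which we call heights. In view of Lemma~\ref{lem:heights}(a), we say that $x,y\in S$ \emph{touch at $i$} if
\[
y_i=x_i+q\ \text{ and }\ t_i(y)\le t_i(x),\qquad\text{or}\qquad x_i=y_i+q\ \text{ and }\ t_i(x)\le t_i(y).
\]
In this section we show that no choice of heights can keep the number of edges of a large set $S$ down to $(pN)^m$.

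\begin{theorem}\label{th:count}
There is a $\delta>0$ such that the following holds for all large $m$. If $|S|\ge p^me^{-\delta m}$, then for any heights there are more than $(pN)^m$ pairs $(x,y)\in S^2$ that, in every coordinate, are close or touch.
\end{theorem}

We start with the close pairs in $S$ and make them touch at one more coordinate at a time. Each step loses a constant factor. After $\lambda m$ steps, for a small constant $\lambda$, the number of choices for the set of touching coordinates outweighs this loss.

\subsection{Close pairs and hypercontractivity}

For a finite set $J$ and $A,B\subseteq\ZZ_p^J$, let $\mu(A)=|A|/p^{|J|}$. Let $\rho(A,B)$ be the number of close pairs in $A\times B$ divided by $(pN)^{|J|}$. Both of the following estimates are known.

\begin{lemma}\label{lem:hyper}
There is a constant $\gamma\in(1/2,1)$ such that, for all $J$, $A$ and $B$,
\[
\rho(A,B)\le\bigl(\mu(A)\mu(B)\bigr)^\gamma\qquad\text{and}\qquad\rho(A,A)\ge\mu(A)^N.
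\]
\end{lemma}
\begin{proof}
Let $(X_j,Y_j)$, $j\in J$, be independent copies of a pair of finite random variables whose joint support is a connected bipartite graph. Ahlswede and G\'acs \cite{AG} proved that there are $\gamma_1,\gamma_2\in(0,1)$ with $\gamma_1+\gamma_2>1$, independent of $J$, such that $\Pr[X\in A,Y\in B]\le\Pr[X\in A]^{\gamma_1}\Pr[Y\in B]^{\gamma_2}$ for all $A,B$. This applies to a uniformly random close pair, since $q\ge2$. As $\rho$ is symmetric, the first estimate holds with $\gamma=(\gamma_1+\gamma_2)/2$.

The second estimate is a case of the polynomial same-set hitting of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}, and can be derived as follows. Borell's reverse hypercontractive inequality \cite{Bor,MORSS} implies that, if $X$ is uniform in a Boolean cube and $Y$ is obtained by keeping each bit independently with probability $1/N$ and flipping it otherwise, then $\Pr[X,Y\in A]\ge\Pr[X\in A]^N$. A uniformly random close pair in $\ZZ_p^J$ is obtained by choosing a uniformly random edge of $E_r$ in each coordinate, and then running this experiment in the resulting cube. Averaging over the cube and applying Jensen's inequality gives the claim.
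\end{proof}

Fix $\sigma$ with $1/2<\sigma<\gamma$, and put $D=\gamma/(\gamma-\sigma)$. For non-empty $A,B$ define
\[
\Psi(A,B)=\frac{\rho(A,B)}{(\mu(A)\mu(B))^\sigma}.
\]
Since $\rho(A,B)^{1/\gamma}\le\mu(A)\mu(B)\le1$, we have
\begin{equation}\label{eq:psi}
\Psi(A,B)^D\le\rho(A,B)\le\Psi(A,B).
\end{equation}

\subsection{Making one more coordinate touch}

\begin{definition}
Let $I\subseteq[m]$ and $J=[m]\setminus I$. An \emph{$I$-pair} is a pair of non-empty sets $A,B\subseteq S$ such that, for each $i\in I$, the $i$th coordinate is constant on $A$ and constant on $B$, and every $(x,y)\in A\times B$ touches at $i$. We regard $A$ and $B$ as subsets of $\ZZ_p^J$, and compute $\mu$, $\rho$ and $\Psi$ there.
\end{definition}

\begin{lemma}\label{lem:touch}
There are constants $\eps_0,c_0>0$ with the following property. Let $(A,B)$ be an $I$-pair with $\rho(A,B)\ge e^{-\eps_0|J|}$, and let $M$ be the number of pairs in $A\times B$ that are close on $J$. Then for at least half of all $i\in J$, at least $c_0M$ pairs in $A\times B$ are close on $J\setminus\{i\}$ and touch at $i$.
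\end{lemma}
\begin{proof}
We first write the closeness relation as a weighted sum of rectangles in $\ZZ_p\times\ZZ_p$. Give each \emph{square} $Q_a=\{a,a+1\}\times\{a,a+1\}$ weight $1/2$. Give the rectangle $\{a\}\times\{b\}$ weight $1/2$ if $|a-b|=1$, and weight $1$ if $2\le|a-b|<q$. Denote the weights by $w$. The rectangles containing $(a,b)$ have total weight $1$ if $a,b$ are close, and there are none otherwise.

Let $(X,Y)$ be a uniformly random close pair in $A\times B$. Given $(X,Y)$, choose independently for each $j\in J$ a rectangle $U_j$ containing $(X_j,Y_j)$, with probability equal to its weight. Let $\nu$ be the distribution on triples $(a,b,R)$ with $(a,b)\in R$ given by $\nu(a,b,R)=w(R)/(pN)$. Under $\nu$, the rectangle $R$ is a square with probability $2/N$, and $(a,b)$ is uniform in $R$ given $R$. The law of $(X,Y,U)$ is $\nu^{\otimes J}$ conditioned on an event of probability $\rho(A,B)$. Its relative entropy with respect to $\nu^{\otimes J}$ is therefore at most $\eps_0|J|$. The chain rule, and superadditivity of relative entropy with respect to a product measure, give
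\[
\sum_{i\in J}\Bigl(\mathrm{KL}\bigl(U_i\,\big\|\,\nu_R\bigr)+\mathbb{E}_U\,\mathrm{KL}\bigl((X_i,Y_i)\mid U\;\big\|\;\mathrm{Unif}(U_i)\bigr)\Bigr)\le\eps_0|J|,
\]
where $\nu_R$ is the law of $R$ under $\nu$. At least half of the summands are at most $2\eps_0$. Fix an index $i$ with this property.

Consider a value of $U$ that has positive probability and in which $U_i$ is a square. Call it \emph{balanced} if, given this value, $(X_i,Y_i)$ equals each of the four points of the square with probability at least $1/8$. Call it \emph{unbalanced} otherwise. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\Pr[U_i\text{ is a square}]\ge2/N-\sqrt{\eps_0},\qquad\Pr[U\text{ is unbalanced}]\le64\eps_0.
\end{equation}

Write $U=(Z,U_i)$. For a tuple of rectangles $z=(R_j'\times R_j'')_{j\in J\setminus\{i\}}$, let $w(z)$ be the product of their weights, and put
\begin{align*}
A_a(z)&=\{x\in A:x_i=a\text{ and }x_j\in R_j'\text{ for all }j\in J\setminus\{i\}\},\\
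B_b(z)&=\{y\in B:y_i=b\text{ and }y_j\in R_j''\text{ for all }j\in J\setminus\{i\}\}.
\end{align*}
For $(a,b)\in R$ we have
\begin{equation}\label{eq:product}
\Pr[U=(z,R),\,X_i=a,\,Y_i=b]=w(z)\,w(R)\,|A_a(z)|\,|B_b(z)|/M.
\end{equation}
Call $z$ \emph{good} if $(z,Q_a)$ is balanced for every $a\in\ZZ_p$. The squares $Q_a$ and $Q_{a+1}$ have equal weights and share a point. So by \eqref{eq:product}, if $(z,Q_a)$ is balanced, then $\Pr[U=(z,Q_{a+1})]\ge\frac18\Pr[U=(z,Q_a)]$. Suppose that $z$ is not good. Walking around the cycle from any $(z,Q_a)$ of positive probability, we then reach an unbalanced $(z,Q_{a'})$ whose probability is smaller by a factor of at most $8^p$. Hence
\[
\Pr[U_i\text{ is a square and $Z$ is not good}]\le p\,8^p\Pr[U\text{ is unbalanced}].
\]
By \eqref{eq:pinsker}, we can choose $\eps_0$ so small that $\Pr[Z\text{ is good}]\ge1/N$.

Now let $z$ be good, and put $n_A=\min_a|A_a(z)|$ and $n_B=\min_b|B_b(z)|$. Given $U=(z,Q_a)$, each of the two values of $X_i$ has probability at least $1/4$. So by \eqref{eq:product} the numbers $|A_a(z)|$ and $|A_{a+1}(z)|$ are positive and within a factor $3$ of each other. The same holds for $B$. Therefore
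\[
\Pr[Z=z]=\frac{w(z)}M\sum_{|a-b|<q}|A_a(z)|\,|B_b(z)|\le\frac{w(z)}M\,pN9^p\,n_An_B.
\]
Let $T(z)$ be the number of pairs in $\bigcup_aA_a(z)\times\bigcup_bB_b(z)$ that touch at $i$. Pick independently a uniformly random element from each of the $2p$ sets $A_a(z)$, $B_b(z)$, and consider a picked element for which $t_i$ is largest. If it comes from $A_a(z)$, then it touches the element picked from $B_{a+q}(z)$, and symmetrically if it comes from $B_b(z)$. So some touching pair is always picked. A fixed pair is picked with probability at most $1/(n_An_B)$, and thus $T(z)\ge n_An_B$.

Finally, the number of pairs that are close on $J\setminus\{i\}$ and touch at $i$ equals
\[
\sum_zw(z)T(z)\ge\frac{M}{pN9^p}\Pr[Z\text{ is good}]\ge\frac{M}{pN^29^p}.\qedhere
\]
\end{proof}

The pairs found in Lemma~\ref{lem:touch} are cut out by an inequality between heights, so they need not form a product set. We return to a product set with the dyadic argument of Christ and Kiselev \cite{CK}. The exponent $\sigma>1/2$ is what keeps the loss constant.

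\begin{lemma}\label{lem:CK}
Let $t$ be a real function on finite sets $A$ and $B$. Let $\Gamma\subseteq A\times B$ be a non-empty set of pairs $(x,y)$ with $t(y)\le t(x)$. Then there are non-empty $A'\subseteq A$ and $B'\subseteq B$ such that $t(y)\le t(x)$ for all $(x,y)\in A'\times B'$, and
\[
\frac{|\Gamma\cap(A'\times B')|}{(|A'||B'|)^\sigma}\ge(1-2^{1-2\sigma})\frac{|\Gamma|}{(|A||B|)^\sigma}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the maximum of the left-hand side over all admissible $A',B'$. List $B$ as $y_0,y_1,\dots$ in nondecreasing order of $t$. A \emph{block} of length $2^k$ is a set $\{y_j:l2^k\le j<(l+1)2^k\}$ with $(l+1)2^k\le|B|$. For each $x\in A$, the initial segment $\{y:t(y)\le t(x)\}$ is a disjoint union of blocks of distinct lengths. For a block $B'$, let $A(B')$ be the set of $x$ whose decomposition uses $B'$. The products $A(B')\times B'$ cover $\Gamma$, and each non-empty one is admissible.

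There are at most $|B|/2^k$ blocks of length $2^k$, and their sets $A(B')$ are disjoint. By concavity, the number of elements of $\Gamma$ that they cover is at most
\[
\Lambda\,2^{k\sigma}\sum_{B'}|A(B')|^\sigma\le\Lambda\,2^{k\sigma}\Bigl(\frac{|B|}{2^k}\Bigr)^{1-\sigma}|A|^\sigma=\Lambda\,(|A||B|)^\sigma\Bigl(\frac{2^k}{|B|}\Bigr)^{2\sigma-1}.
\]
Summing over all $k$ with $2^k\le|B|$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $c\in(0,1)$ with the following property. If $(A,B)$ is an $I$-pair with $\rho(A,B)\ge e^{-\eps_0|J|}$, then for at least half of all $i\in J$ there is an $(I\cup\{i\})$-pair $(A',B')$ with $\Psi(A',B')\ge c\,\Psi(A,B)$.
\end{lemma}
\begin{proof}
Take $i$ and $M$ as in Lemma~\ref{lem:touch}. Among the pairs found there, $(x_i,y_i)$ takes at most $2p$ values. So a set $\Gamma$ of at least $c_0M/(2p)$ of them share a value $(a,b)$. By symmetry we may assume that $b=a+q$. Then $a\ne b+q$, so $t_i(y)\le t_i(x)$ on $\Gamma$. Apply Lemma~\ref{lem:CK} to $\Gamma$, $t_i$ and the sets $\{x\in A:x_i=a\}$ and $\{y\in B:y_i=b\}$. The result is an $(I\cup\{i\})$-pair $(A',B')$. The number $M'$ of its pairs that are close on $J\setminus\{i\}$ satisfies
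\[
\frac{M'}{(|A'||B'|)^\sigma}\ge\frac{(1-2^{1-2\sigma})c_0}{2p}\cdot\frac{M}{(|A||B|)^\sigma}.
\]
We have $\Psi(A,B)=M(|A||B|)^{-\sigma}(p^{2\sigma-1}/N)^{|J|}$, and similarly for $(A',B')$ with exponent $|J|-1$. The lemma follows.
\end{proof}

\subsection{Making many coordinates touch}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Choose $\lambda\in(0,1/2)$ and then $\delta>0$ so small that
\[
\lambda D\ln(1/c)\le\eps_0/4,\qquad\frac{c^D}{2pN\lambda}\ge e,\qquad ND\delta\le\min\{\eps_0/4,\lambda/2\}.
\]
Put $k=\lfloor\lambda m\rfloor$. Call $I\subseteq[m]$ \emph{reachable} if there is an $I$-pair with $\Psi\ge c^{|I|}e^{-N\delta m}$. The empty set is reachable, since $\Psi(S,S)\ge\rho(S,S)\ge\mu(S)^N$ by Lemma~\ref{lem:hyper}. If $I$ is reachable and $|I|\le k$, then by \eqref{eq:psi} the corresponding pair has
\begin{equation}\label{eq:reach}
\rho\ge c^{Dk}e^{-ND\delta m}\ge e^{-\eps_0m/2}\ge e^{-\eps_0|J|}.
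\end{equation}
By Lemma~\ref{lem:step}, at least half of the sets $I\cup\{i\}$ with $i\notin I$ are then reachable. So the numbers $R_j$ of reachable sets of size $j$ satisfy $(j+1)R_{j+1}\ge\frac12(m-j)R_j$ for $j<k$. This gives $R_k\ge2^{-k}\binom mk\ge(2\lambda)^{-k}$.

By \eqref{eq:reach}, each reachable set $I$ of size $k$ provides at least $(pN)^{m-k}c^{Dk}e^{-ND\delta m}$ pairs that touch at every coordinate in $I$ and are close in all other coordinates. Such a pair determines $I$ as $\{i:|x_i-y_i|=q\}$. The total number of pairs is therefore at least
\[
(pN)^m\Bigl(\frac{c^D}{2pN\lambda}\Bigr)^ke^{-ND\delta m}\ge(pN)^me^{k-\lambda m/2},
\]
which exceeds $(pN)^m$ for large $m$.
\end{proof}

\section{Converging sequences of fraction graphs}\label{sec:conv}

We now combine Sections~\ref{sec:inj} and~\ref{sec:count} to show that fraction graphs below a non-integer $r$ stay away from $E_r$. We then show that they cannot converge to anything else. The last two subsections concern individual graph parameters. For rational $r>2$ and $F\in\X$, we denote the \emph{jump} of $F$ at $r$ by
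\[
j_r(F)=F(E_r)-\sup_{r'<r}F(E_{r'})\ge0.
\]
Here and below, $r'$ ranges over $\QQ_{\ge2}$.

\subsection{Asymptotic non-equivalence of open and closed circle graphs}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Write $r=p/q$ in lowest terms, so that $q\ge2$ and $p>2q$. Take $\delta$ from Theorem~\ref{th:count}. Take $\eta$ from Theorem~\ref{th:inj} with $\eps=\delta/2$, and decrease it so that $\eta\ln p\le\delta/2$.

Suppose that $\phi:E_r^{\boxtimes n}\to(E_r^\closed)^{\boxtimes m}$ is a cohomomorphism with $m<(1+\eta)n$. By appending constant coordinates we may assume that $m\ge n$, and by passing to a power of $\phi$ we may assume that $n$ is large. Let $f(x)\in\ZZ_p^m$ be the word of bases of $\phi(x)$. By Lemma~\ref{lem:heights}(a), $f$ is a cohomomorphism $E_r^{\boxtimes n}\to E_r^{\boxtimes m}$. By Theorem~\ref{th:inj}, its image $S$ satisfies
\[
|S|\ge p^ne^{-\delta n/2}\ge p^me^{-\delta m}.
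\]
Choose a right inverse $\psi:S\to\ZZ_p^n$ of $f$, and for $x\in S$ let $t_i(x)$ be the height of the $i$th coordinate of $\phi(\psi(x))$.

By Theorem~\ref{th:count} and Lemma~\ref{lem:heights}(a), more than $(pN)^m$ pairs $(x,y)\in S^2$ satisfy $\phi(\psi(x))\simeq\phi(\psi(y))$. For each of them, $\psi(x)$ and $\psi(y)$ are close. But $\psi$ is injective, and $\ZZ_p^n$ contains only $(pN)^n\le(pN)^m$ close pairs. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:jump}
For every $r\in\QQ_{>2}\setminus\ZZ$ there is an $F\in\X$ with $j_r(F)>0$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:gap} and Theorem~\ref{th:duality}(a), some $F\in\X_\infty$ has $F(E_r^\closed)<F(E_r)$. Since $E_{r'}\le E_r^\closed$ for all $r'<r$, its restriction to finite graphs has a positive jump.
\end{proof}

\subsection{Fraction graphs as least upper bounds}

By Corollary~\ref{cor:jump}, the function $\widehat{E_r}$ need not be the pointwise supremum of the functions $\widehat{E_{r'}}$ with $r'<r$. We show that it is nevertheless their least upper bound among continuous functions.

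\begin{definition}
An \emph{$L$-layering} of a finite graph $G$ is a graph on $V(G)\times[L]$ with the following property. Whenever $u\not\simeq v$ in $G$, we have, possibly after exchanging $u$ and $v$, that $(u,t)\not\simeq(v,t')$ for all $t<t'$.
\end{definition}

\begin{lemma}\label{lem:layer}
Let $G$ and $H$ be finite graphs. If for every $L$ there is an $L$-layering $G_L$ of $G$ with $G_L\lesssim H$, then $F(G)\le F(H)$ for all $F\in\X$.
\end{lemma}
\begin{proof}
Let $0<\eps<1/2$, and choose $L$ with $L^\eps>2|V(G)||V(H)|^2$. For large $n$ there is a cohomomorphism $f:G_L^{\boxtimes n}\to H^{\boxtimes m}$ with $m=n+o(n)\le2n$. Write the vertices of $G_L^{\boxtimes n}$ as $(x,t)$, with $x\in V(G)^n$ and $t\in[L]^n$. Let $I(x,t)$ be the set of all $i\in[n]$ for which there is no $(x',t')$ with
\[
f(x',t')=f(x,t),\qquad x_i'=x_i,\qquad t_i'>t_i.
\]
For $i\in I(x,t)$, the entry $t_i$ is determined by $i$, $x_i$ and $f(x,t)$. So the number of vertices $(x,t)$ with $|I(x,t)|\ge\eps n$ is at most
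\[
|V(G)|^n\cdot|V(H)|^m\cdot2^n\cdot L^{n-\eps n}<L^n.
\]
Hence we can fix $t\in[L]^n$ such that $|I(x,t)|<\eps n$ for all $x$. Label each $x$ by the set $I(x,t)$ together with the restriction of $x$ to this set. There are at most $K=\sum_{k<\eps n}\binom nk|V(G)|^k$ labels.

Suppose that $x\not\simeq y$ in $G^{\boxtimes n}$ and that $x,y$ have the same label. Choose $i$ with $x_i\not\simeq y_i$. Then $x_i\ne y_i$, so $i$ lies outside $I(x,t)=I(y,t)$. After possibly exchanging $x$ and $y$, we have $(x_i,l)\not\simeq(y_i,l')$ for all $l<l'$. There is a vertex $(y',t')$ with $f(y',t')=f(y,t)$, $y_i'=y_i$ and $t_i'>t_i$. It satisfies $(x,t)\not\simeq(y',t')$, and so $f(x,t)\not\simeq f(y,t)$.

Sending $x$ to $f(x,t)$ and its label thus shows that $G^{\boxtimes n}\le H^{\boxtimes m}\boxtimes E_K$. So $F(G)^n\le K\,F(H)^m$. Take $n$th roots, let $n\to\infty$, and then let $\eps\to0$.
\end{proof}

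\begin{theorem}\label{th:lub}
Let $r\in\QQ_{>2}$ and let $\varphi:\X\to\RR$ be continuous. If $\widehat{E_{r'}}\le\varphi$ for all $r'<r$, then $\widehat{E_r}\le\varphi$.
\end{theorem}
\begin{proof}
The functions $(\widehat H-\widehat{H'})/k$, for finite graphs $H,H'$ and integers $k\ge1$, form a unital $\QQ$-algebra that separates the points of $\X$. Let $\eps>0$. By the Stone--Weierstrass theorem, one of them satisfies $\varphi\le(\widehat H-\widehat{H'})/k\le\varphi+\eps$.

Let $W_L$ be the subgraph of $E_r^\closed$ induced by the vertices with height in $\{0,\frac1L,\dots,\frac{L-1}L\}$. It is an $L$-layering of $E_r$ by Lemma~\ref{lem:heights}(b), and $\widehat{W_L}\le\varphi$ by Lemma~\ref{lem:basic}. With $K_L$ the complete graph, $G_L=(E_k\boxtimes W_L)\sqcup(H'\boxtimes K_L)$ is then an $L$-layering of $G=(E_k\boxtimes E_r)\sqcup H'$. We have $\widehat{G_L}\le k\varphi+\widehat{H'}\le\widehat H$, so $G_L\lesssim H$. Lemma~\ref{lem:layer} gives $k\widehat{E_r}+\widehat{H'}\le\widehat H$, and hence $\widehat{E_r}\le\varphi+\eps$.
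\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (ii) holds, then $E_{r_n}\to E_r^\open$ by Theorem~\ref{th:known}, which gives (i).

Assume (i). The functions $\widehat{E_{r_n}}$ converge uniformly to a continuous function $\varphi$ on $\X$. In particular, $r_n=\overline\chi_f(E_{r_n})$ converges to some $r$. Suppose that $r\in\QQ\setminus\ZZ$ and that $r_n<r$ for infinitely many $n$. By monotonicity, $\varphi$ is then the pointwise supremum of the $\widehat{E_{r'}}$ with $r'<r$. Theorem~\ref{th:lub} shows that $j_r$ vanishes identically, which contradicts Corollary~\ref{cor:jump}. So (ii) holds.

Thus every Cauchy sequence of fraction graphs converges to an open circle graph. Conversely, every open circle graph is such a limit by Theorem~\ref{th:known}.
\end{proof}

\subsection{Continuous and discontinuous elements of the spectrum}

\begin{proof}[Proof of Theorem~\ref{th:jumps}]
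(a) Enumerate $\QQ_{>2}\setminus\ZZ$ as $r_1,r_2,\dots$, and choose $F_k\in\X$ with $j_{r_k}(F_k)>0$. We combine these using Vrana's convexity theorem \cite[Theorems 1.1 and 1.2]{Vra1}. It says that the elements of $\X$ are exactly the functions $G\mapsto\max_P2^{\Phi(G,P)}$. Here $P$ runs over the distributions on $V(G)$, and $\Phi$ runs over the isomorphism-invariant functions that satisfy a fixed system of affine equations and non-strict affine inequalities. The system includes concavity in $P$, and its solutions satisfy $0\le\Phi(G,P)\le\log_2|V(G)|$.

If $\Phi_k$ corresponds to $F_k$, then $\sum_k2^{-k}\Phi_k$ is again a solution and defines some $F\in\X$. For a vertex-transitive graph $G$, concavity shows that each maximum is attained at the uniform distribution. So $F(G)=\prod_kF_k(G)^{2^{-k}}$. For $r'<r_k$ we obtain
\[
\frac{F(E_{r'})}{F(E_{r_k})}\le\Bigl(\frac{F_k(E_{r'})}{F_k(E_{r_k})}\Bigr)^{2^{-k}}\le\Bigl(1-\frac{j_{r_k}(F_k)}{F_k(E_{r_k})}\Bigr)^{2^{-k}}<1.
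\]
Hence $j_{r_k}(F)>0$ for every $k$.

(b) The function $j_r$ is an infimum of continuous functions, so for $\eps>0$ the set $\{F:j_r(F)\ge\eps\}$ is closed. Suppose that it contains a non-empty open set. By Urysohn's lemma there is then a non-zero continuous function $\psi$ with $0\le\psi\le j_r$, and $\varphi=\widehat{E_r}-\psi$ contradicts Theorem~\ref{th:lub}. So these sets are nowhere dense. By the Baire category theorem, the $F$ with $j_r(F)=0$ for all $r\in\QQ_{>2}$ form a dense $G_\delta$ set. Since right-continuity always holds, these are exactly the $F$ in the statement.
\end{proof}

\begin{remark}\label{rem:theta}
Although $\vartheta$ underlies Section~\ref{sec:inj}, it has no jumps. To see this, let $\theta=\sup_{r'<r}\vartheta(E_{r'})$ and fix heights $t_1<t_2<\cdots$. Each finite subgraph of $E_r^\closed$ induced on vertices $a+t_l$ has an orthonormal representation whose vectors have inner product at least $\theta^{-1/2}$ with a unit handle. A limit of Gram matrices gives such a representation $(u_{a,l})$ of all these vertices in a Hilbert space. Pass to a subsequence along which $u_{a,l}$ has a weak limit $\bar u_a$ for every $a$. By Lemma~\ref{lem:heights}(b), taking the two limits in turn gives $\bar u_a\perp\bar u_b$ whenever $a,b$ are not close. As $\|\bar u_a\|\le1$, normalizing these vectors shows that $\vartheta(E_r)\le\theta$.
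\end{remark}

\subsection{The Shannon capacity at the five-cycle}

We perturb the powers of Shannon's independent set in $C_5^{\boxtimes2}$ so that they become independent in powers of $E_{5/2}^\closed$. The use of shifted digit expansions is modelled on the construction of Polak and Schrijver at the integers \cite[Section 9.3]{Pol}.

\begin{lemma}\label{lem:C5}
For every $n\ge1$ we have $\alpha\bigl((E_{5/2}^\closed)^{\boxtimes2n}\bigr)\ge(5^n+1)/2$.
\end{lemma}
\begin{proof}
For $a\in\{0,\dots,4\}$ and $t\in[0,1)$, let $z(a,t)=(a+t,3a+t)\in(\RR/5\ZZ)^2$. We claim that
\begin{equation}\label{eq:sign}
(-1)^{b-a}(b-a)(t'-t)>0\quad\Longrightarrow\quad z(a,t)\not\simeq z(b,t').
\end{equation}
By symmetry we may assume that $t<t'$. Then $b-a\in\{2,4,-1,-3\}$, so $b-a$ or $3(b-a)$ is congruent to $2$ modulo $5$. Now Lemma~\ref{lem:heights}(b) applies.

Consider the $(5^n+1)/2$ words $x\in\{0,\dots,4\}^n$ with even digit sum. Let $t_j(x)\in[0,1)$ be the number whose base-five digits after the point are
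\[
4-x_{j+1},\ \dots,\ 4-x_n,\ x_1,\ \dots,\ x_j,
\]
and map $x$ to $\bigl(z(x_j,t_j(x))\bigr)_{j\in[n]}$. Let $x\ne y$ be two such words. Let $j_1<\dots<j_k$ be the positions where they differ, and let $s_l$ be the sign of $y_{j_l}-x_{j_l}$. The sign of $t_{j_l}(y)-t_{j_l}(x)$ is $-s_{l+1}$ for $l<k$, and $s_1$ for $l=k$. Since both digit sums are even, the product of the $k$ non-zero numbers
\[
(-1)^{y_{j_l}-x_{j_l}}\,(y_{j_l}-x_{j_l})\,\bigl(t_{j_l}(y)-t_{j_l}(x)\bigr)
\]
has sign $(-1)^{k-1}$. So they are not all negative. By \eqref{eq:sign}, the images of $x$ and $y$ are distinct and non-adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C5}]
The independent set of Lemma~\ref{lem:C5} uses finitely many vertices of $E_{5/2}^\closed$. By Lemma~\ref{lem:basic}, for every $n$ there is therefore an $r'<5/2$ with $\Theta(E_{r'})\ge2^{-1/(2n)}\sqrt5$. Since $\Theta(E_r)$ is nondecreasing in $r$ and $\Theta(C_5)=\sqrt5$, this proves left-continuity. Right-continuity follows from Theorem~\ref{th:known}.
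\end{proof}

\section{Finite and infinite graphs as limit points}\label{sec:space}

In this section we prove Theorem~\ref{th:space}. Part (a) follows from Section~\ref{sec:conv}. Parts (b) and (c) do not depend on the earlier sections and use a covering argument instead.

\subsection{Closed circle graphs are not limits of finite graphs}

\begin{proof}[Proof of Theorem~\ref{th:space}(a)]
Suppose that finite graphs $H_n$ converge to $E_r^\closed$. Then the functions $\widehat{H_n}$ converge uniformly to a continuous function $\varphi$ on $\X$. For each $F\in\X_\infty$, the value of $\varphi$ at the restriction of $F$ is $F(E_r^\closed)$. Every element of $\X$ is such a restriction, so $\widehat{E_{r'}}\le\varphi$ for all $r'<r$. Theorem~\ref{th:lub} gives $F(E_r)\le F(E_r^\closed)$ for all $F\in\X_\infty$. Thus $E_r\lesssim E_r^\closed$, which contradicts Theorem~\ref{th:gap}.
\end{proof}

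\subsection{A Cauchy sequence with no limit graph}

The next lemma is the random covering argument of \cite{Vra1} and \cite[Section 2.5]{dBBZ}, stated without vertex-transitivity.

\begin{lemma}\label{lem:cover}
Let $G,H\in\G_\infty$, and let $V(G)=V_1\sqcup\dots\sqcup V_M$. Let $T\subseteq[M]$ be a random set that contains each index with probability at least $\theta>0$. Suppose that $G[\bigcup_{j\in T}V_j]\le H$ for every value of $T$. Then $F(G)\le F(H)/\theta$ for all $F\in\X_\infty$.
\end{lemma}
\begin{proof}
The product of $n$ independent copies of $T$ contains a given element of $[M]^n$ with probability at least $\theta^n$. By the union bound, some $K=\lfloor\theta^{-n}n\ln M\rfloor+1$ such products cover $[M]^n$. Hence $G^{\boxtimes n}\le E_K\boxtimes H^{\boxtimes n}$. Apply $F$, take $n$th roots and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:space}(b)]
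For $l\ge2$ and small $\tau>0$, consider the Borsuk graph on the unit sphere of $\RR^l$, in which $v,v'$ are adjacent if $\|v+v'\|<\tau$. By the Borsuk--Ulam theorem its chromatic number exceeds $l$, and by compactness so does that of some finite subgraph $B_l$. For every unit vector $u$, the vertices with $|\langle u,v\rangle|\ge\tau$ induce a bipartite graph. We choose $\tau=\tau(l)$ so small that, for uniformly random $u$, this set contains each vertex with probability at least $1-1/l$.

For $k\ge2$, let $G_k$ be the graph on $\bigsqcup_{l\ge k}V(B_l)\times[3]$ in which $(v,a)\not\simeq(v',b)$ exactly when $a\ne b$ and $vv'$ is an edge of some $B_l$. Then $E_2\le G_k\le E_3$. Let $k<k'$. Restrict each of $B_k,\dots,B_{k'-1}$ to a random bipartite subgraph as above. The complement of the resulting subgraph of $G_k$ is the disjoint union of $\overline{G_{k'}}$ and a bipartite graph, so this subgraph is at most $G_{k'}$. Apply Lemma~\ref{lem:cover}, with $V(G_{k'})$ as one class and all other vertices as singletons. We get
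\[
F(G_{k'})\le F(G_k)\le\tfrac k{k-1}F(G_{k'})\qquad\text{for all }F\in\X_\infty.
\]
So the sequence $G_k$ is Cauchy. Suppose that it converges to $G\in\G_\infty$.

Let $F_*$ assign to a graph the supremum of $\overline\chi_f$ over its finite induced subgraphs. Then $F_*\in\X_\infty$, because cohomomorphisms send finite sets to finite sets, and a finite subset of a product lies in a product of finite sets. Lemma~\ref{lem:cover}, applied to finite subgraphs with $H=E_2$, gives $F_*(G_k)\le2k/(k-1)$. So $F_*(G)\le2$, and $\overline G$ contains no odd cycle. Thus $G\le E_2$, and $F(G)\le2$ for all $F\in\X_\infty$.

On the other hand, partition $G_k^{\boxtimes n}$ into $K$ cliques. As in the exponential graph argument for colourings of products \cite{ES}, colour each $v\in V(B_l)$ by the map $[3]^n\to[K]$ that sends $a$ to the clique containing $((v,a_1),\dots,(v,a_n))$. For large $l$, two adjacent vertices of $B_l$ receive the same map. By the definition of $G_k$ this map is injective, so $K\ge3^n$. Theorem~\ref{th:duality}(b) now gives $\max_FF(G_k)=3$. Hence $d(G_k,G)\ge1$ for all $k$, a contradiction.
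\end{proof}

\subsection{Convergence to any non-complete graph}

\begin{proof}[Proof of Theorem~\ref{th:space}(c)]
Every $F\in\X$ takes the value $1$ on non-empty complete graphs, and a value of at least $2$ on all other non-empty graphs. So complete graphs are isolated.

Suppose that $G$ is not complete. Let $M_k$ be the generalized Mycielskian of $\overline G$. Its vertices form $k+1$ layers, namely $V(G)\times\{j\}$ for $0\le j<k$, and a single top vertex. For each edge $uv$ of $\overline G$, taken in both orders, it has the edge $(u,0)(v,0)$ and the edges $(u,j)(v,j+1)$. The top vertex is adjacent to all of $V(G)\times\{k-1\}$. Put $H_k=\overline{M_k}$, so that $G\le H_k$.

Delete one layer of $M_k$. The layers below it project homomorphically to $\overline G$. The layers above it form a bipartite graph, which maps to an edge of $\overline G$. Applying Lemma~\ref{lem:cover} with a uniformly random layer deleted gives $F(G)\le F(H_k)\le\frac{k+1}kF(G)$ for all $F$. So $H_k\to G$. Finally, Tardif \cite{Tar} proved that
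\[
\overline\chi_f(H_k)=\overline\chi_f(G)+\Bigl(\sum_{j=0}^{k-1}(\overline\chi_f(G)-1)^j\Bigr)^{-1},
\]
and therefore $d(H_k,G)>0$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Theorem~\ref{th:main} shows that fraction graphs can approximate an odd cycle in the asymptotic spectrum distance only from above. Convergence of Shannon capacities is a weaker requirement, and by Theorem~\ref{th:C5} it can hold from below as well. Our proof of that theorem uses the form of the optimal independent set for $C_5$, and we have not been able to extend it to arbitrary independent sets.

\begin{problem}
Is $r\mapsto\Theta(E_r)$ left-continuous at every rational, and in particular at $7/2$?
\end{problem}

The discontinuous elements of $\X$ in Theorem~\ref{th:jumps} come from duality, and we have no formula for them. They differ from $\overline\chi_f$ and, by Remark~\ref{rem:theta}, from $\vartheta$.

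\begin{problem}
Construct an explicit $F\in\X$ with $j_{5/2}(F)>0$.
\end{problem}

Finally, we have made no attempt to optimize the constant $\eta$ in Theorem~\ref{th:gap}, and the value given by our proof is very small. In the other direction, the vertex removal bound \cite[Theorem 3.6]{dBBZ} gives $j_{p/q}(F)\le1/q$ for non-integer $p/q$ in lowest terms.

\begin{problem}
Determine the order of magnitude of $\max_{F\in\X}j_{p/q}(F)$ in terms of $p$ and $q$.
\end{problem}

\begin{thebibliography}{MORSS06}
\small
\bibitem[AG76]{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4 (1976), 925--939.

\bibitem[BPT13]{BPT} C.~Bachoc, A.~P\^echer and A.~Thi\'ery. On the theta number of powers of cycle graphs. \emph{Combinatorica} 33 (2013), 297--317.

\bibitem[dBBZ24]{dBBZ} D.~de Boer, P.~Buys and J.~Zuiddam. The asymptotic spectrum distance, graph limits, and the Shannon capacity. arXiv:2404.16763.

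\bibitem[Bor82]{Bor} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180 (1982), 225--234.

\bibitem[BPZ25]{BPZ1} P.~Buys, S.~Polak and J.~Zuiddam. A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings. arXiv:2506.14654.

\bibitem[BPZ26]{BPZ2} P.~Buys, S.~Polak and J.~Zuiddam. Lean-verified lower bounds for the Shannon capacity of odd cycles. arXiv:2607.29681.

\bibitem[CK01]{CK} M.~Christ and A.~Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem[ES85]{ES} M.~El-Zahar and N.~Sauer. The chromatic number of the product of two 4-chromatic graphs is 4. \emph{Combinatorica} 5 (1985), 121--126.

\bibitem[HHM18]{HHM} J.~H\k{a}z\l{}a, T.~Holenstein and E.~Mossel. Product space models of correlation: between noise stability and additive combinatorics. \emph{Discrete Anal.} (2018), Paper 20.

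\bibitem[IRCR26]{IRCR} N.~Itty, C.~D.~Rosin, C.~Carstensen and D.~Reichman. Improved lower bounds for the Shannon capacity of odd cycles. arXiv:2607.21517.

\bibitem[Iva06]{Iva} V.~I.~Ivanov. On the Tur\'an and Delsarte problems for periodic positive definite functions. \emph{Math. Notes} 80 (2006), 875--880.

\bibitem[Lov79]{Lov} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem[MORSS06]{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E.~Steif and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem[Pol19]{Pol} S.~Polak. \emph{New methods in coding theory: error-correcting codes and the Shannon capacity}. PhD thesis, University of Amsterdam, 2019. arXiv:2005.02945.

\bibitem[Sha56]{Sha} C.~E.~Shannon. The zero error capacity of a noisy channel. \emph{IRE Trans. Inform. Theory} 2 (1956), 8--19.

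\bibitem[Str88]{Str} V.~Strassen. The asymptotic spectrum of tensors. \emph{J. Reine Angew. Math.} 384 (1988), 102--152.

\bibitem[Tar01]{Tar} C.~Tardif. Fractional chromatic numbers of cones over graphs. \emph{J. Graph Theory} 38 (2001), 87--94.

\bibitem[Vra21]{Vra1} P.~Vrana. Probabilistic refinement of the asymptotic spectrum of graphs. \emph{Combinatorica} 41 (2021), 873--904. arXiv:1903.01857.

\bibitem[Vra26]{Vra2} P.~Vrana. Asymptotic completions of preordered semirings. arXiv:2609.31021.

\bibitem[Zui19]{Zui} J.~Zuiddam. The asymptotic spectrum of graphs and the Shannon capacity. \emph{Combinatorica} 39 (2019), 1173--1184.
\end{thebibliography}

\end{document}
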